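\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\PP}{\hat P_n\cdots\hat P_1}

\begin{document}

\title[Products of Fourier integral operators]
{A short proof of exponential decay for products of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anantharaman's hyperbolic dispersion estimate for a product of $O(|\log h|)$ Fourier integral operators, including its refinement in the presence of an invariant coisotropic foliation. A telescoping sum replaces the WKB expansion, and the Cauchy--Schwarz inequality replaces the Cotlar--Stein lemma. In the special case of bounded differentials, our bound contains a logarithmic factor which is absent from the original statement. We show by an example that the statement without this factor is false.
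\end{abstract}

\maketitle

\section{Introduction}
Let a wave evolve for a unit of time, cut it off to a bounded region, and repeat the operation $n$ times. If the evolution stretches the wave, one expects little of it to survive: the product $\PP$ of the corresponding operators should have exponentially small norm, although each factor has norm close to $1$. For semiclassical Fourier integral operators, this decay is needed when $n=\cK|\log h|$ with $\cK$ large. The norm to be estimated is then a large power of $h$, whereas the classical approximation of each factor is accurate only to order $h$. Must one therefore expand each factor to high order? We shall see that the first order is enough.

Estimates of this kind were introduced by Anantharaman \cite{An} and Anantharaman--Nonnenmacher \cite{AN} to bound from below the entropy of eigenfunctions; see \cite{N} for a survey. In \cite{A}, Anantharaman gave a version for operators on $L^2(\R^d)$ that preserve a lagrangian foliation. Her main result, Theorem 2.3 of \cite{A}, lowers the prefactor $h^{-d/2}$ to essentially $h^{-r/2}$ when a coisotropic foliation of codimension $d-r$ is also preserved. It was motivated by \cite{AR, AS}. Her proof propagates a plane wave by stationary phase, to an order depending on $\cK$, and follows the derivatives of all the coefficients along the iteration. The resulting operator is then cut into pieces at scale $h$ in frequency, and these are summed by the Cotlar--Stein lemma. An iterated WKB expansion is also the tool used by Nonnenmacher--Zworski \cite{NZ} in scattering theory.

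From these papers we keep the decomposition into plane waves and the transport formula for the leading amplitude. We then estimate the \emph{exact} amplitude, without expanding it. One step multiplies a suitable norm by at most a constant, so that $n$ steps cost at most a power $h^{-M}$. A telescoping identity improves such a bound by a factor $h^{1/2}$, at the price of $d+3$ derivatives of the initial amplitude. Since this amplitude is a fixed smooth function, we can pay the price $2M$ times. One weighted Cauchy--Schwarz inequality then sums the plane waves. The argument uses no stationary phase expansion, no pseudodifferential calculus and no almost orthogonality lemma. It does not even use the bound $\norm{\hat P_j}\leq 1+O(h)$.

The tools themselves are classical. The telescoping identity is Duhamel's formula, which is commonly used to compare an exact amplitude with a transported one (see for instance \cite{SVT}). The repeated improvement of a polynomial a priori bound is familiar from the propagation of singularities, and the weighted Cauchy--Schwarz inequality is the one behind Schur's test.

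The results are stated in Section \ref{s:2} and proved in Sections \ref{s:3} and \ref{s:4}. The last two sections are complements. Section \ref{s:5} shows that the last clause of \cite[Theorem 2.3]{A} is false as printed, and proves it in the case that gives the application to hyperbolic manifolds. Section \ref{s:6} recovers the WKB expansion.

\section{A hyperbolic dispersion estimate}\label{s:2}
For $j\geq1$, let $p_j:\R^d\to\R^d$ and $\alpha_j:\R^d\to\R$ be smooth, and put $\phi_j(x,\theta)=\la p_j(\theta),x\ra+\alpha_j(\theta)$. We study the operators
$$\hat P_jf(x)=\frac1{(2\pi h)^d}\iint e^{\frac ih(\phi_j(x,\theta)-\la\theta,y\ra)}\,a^{(j)}(y,x,\theta,h)\,f(y)\,dy\,d\theta .$$
They quantize the canonical transformations $(\partial_\theta\phi_j(x,\theta),\theta)\mapsto(x,p_j(\theta))$.

\medskip
\noindent{\bf Assumptions (H).}
\begin{itemize}
\item[(H1)] Each $p_j$ is a diffeomorphism. The derivatives of each positive order of $p_j$, $p_j^{-1}$ and $\alpha_j$ are bounded, uniformly in $j$.
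\item[(H2)] The amplitudes are smooth in $(y,x,\theta)$. There are fixed compact sets $\Omega,\Omega_1,\Omega_2$ such that $a^{(j)}$ vanishes unless $(x,\theta)\in\Omega_1\times\Omega_2$, and $a^{(1)}$ vanishes unless $y\in\Omega$.
\item[(H3)] We have $a^{(j)}=|\det\nabla p_j(\theta)|^{1/2}\big(a_0^{(j)}(y,x,\theta)+O(h)\big)$ and $a_0^{(j)}=O(1)$, in every $C^s$ norm on compact sets, uniformly in $j$.
\item[(H4)] We have $|a_0^{(j)}(y,x,\theta)|\leq1$ when $y=\partial_\theta\phi_j(x,\theta)$.
\end{itemize}
These are the assumptions of \cite{A}, except that we do not require a complete expansion in (H3). Fix $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $\Omega\cup\Omega_1$. Multiplying every $a^{(j)}$ by $\chi(y)$ does not change $\PP$. We do so, and the amplitudes now form a bounded subset of $C_c^\infty(\R^{3d})$.

For $\xi=\xi_0\in\R^d$, write
$$\xi_j=p_j(\xi_{j-1}),\qquad G_{l,j}=\nabla(p_l\circ\dots\circ p_{j+1})(\xi_j),\qquad J_n(\xi)=|\det G_{n,0}|,$$
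with $G_{j,j}=I$. The dynamical hypothesis is one of non-expansion on a set $U\subset\R^d$:
\begin{equation}\tag{NE}
\limsup_{l\to\infty}\frac1l\log\norm{G_{j+l,j}}\leq0,\quad\text{uniformly in $j$ and in $\xi\in U$.}
\end{equation}
It enters only through the number
$$\Lambda=n\,\sup_{\xi\in U}\ \max_{0\leq j\leq l\leq n}\norm{G_{l,j}} .$$
By (NE) and (H1), we have $n\leq\Lambda\leq C_\eps e^{\eps n}$ for every $\eps>0$.

\emph{Throughout, $\cK>0$ is arbitrary and fixed, $1\leq n\leq\cK|\log h|$, and $h$ is small enough.} Thus every fixed power of $\Lambda$ is $O(h^{-\eps})$ for all $\eps>0$. The constants $C$, and the threshold for $h$, may depend on $\cK$ and on the orders of differentiation. They never depend on $n$, $j$, $h$ or $\xi$.

\subsection{Propagation of a plane wave}
Let $e_\xi(x)=e^{i\la\xi,x\ra/h}$ and $A_n(\xi)=\sum_{j=1}^n\alpha_j(\xi_{j-1})$. We define the exact amplitude $b_\xi$ by
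\begin{equation}\label{e:b}
\PP\,e_\xi=e^{iA_n(\xi)/h}\,J_n(\xi)^{1/2}\,e_{\xi_n}\,b_\xi .
\end{equation}
Its classical counterpart is
\begin{equation}\label{e:b0}
b^0_\xi(x)=\prod_{j=1}^na_0^{(j)}(x_{j-1},x_j,\xi_{j-1}),\qquad x_n=x,\quad x_{j-1}=\partial_\theta\phi_j(x_j,\xi_{j-1}).
\end{equation}
Both are supported in $\Omega_1$, and $|b_\xi^0|\leq1$.

\begin{thm}\label{t:wave}
Assume (H), and (NE) on a set $U$. For every integer $s\geq0$ and all $\xi\in U$,
$$\norm{b_\xi}_{C^s}\leq C\Lambda^s,\qquad \norm{b_\xi-b^0_\xi}_{C^s}\leq Ch\Lambda^C .$$
\end{thm}

\subsection{The norm of the product}
For the norm estimates, $U$ is a bounded open neighbourhood of $\Omega_2$.

\begin{thm}\label{t:norm}
Assume (H) and (NE). For every $\eps>0$,
$$\norm{\PP}_{L^2\to L^2}\leq\frac{|\Omega_1|^{1/2}|U|^{1/2}}{(2\pi h)^{d/2}}\,\sup_UJ_n^{1/2}\,\big(1+O(he^{\eps n})\big).$$
\end{thm}

Now let $0\leq r\leq d$, write $\xi=(\eta,\zeta)\in\R^r\times\R^{d-r}$, and suppose that the coisotropic foliation $\{\zeta=\mathrm{const}\}$ is invariant:
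\begin{equation}\label{e:fol}
p_j(\eta,\zeta)=\big(\mu_j(\eta,\zeta),\tilde p_j(\zeta)\big).
\end{equation}
Put
$$\tilde J_n(\zeta)=|\det\nabla(\tilde p_n\circ\dots\circ\tilde p_1)(\zeta)|,\qquad
\Theta_n=\sup_U\frac{J_n}{\tilde J_n}\leq\frac{\sup_UJ_n}{\inf_U\tilde J_n}.$$
The main theorem is the following.

\begin{thm}\label{t:main}
Assume (H), (NE) and \eqref{e:fol}. Then
$$\norm{\PP}_{L^2\to L^2}\leq C\,\Lambda^{(d-r)/2}\,h^{-r/2}\,\Theta_n^{1/2}.$$
In particular:
\begin{itemize}
\item[(i)] for every $\eps>0$, the norm is at most $(2\pi h)^{-(r+\eps)/2}\,\Theta_n^{1/2}$ when $h$ is small enough;
\item[(ii)] if the $G_{l,j}$ are bounded uniformly in $l$, $j$ and $\xi\in U$, the norm is at most $Cn^{(d-r)/2}h^{-r/2}\,\Theta_n^{1/2}$.
\end{itemize}
\end{thm}

Let us compare with \cite{A}, where multiplicative constants are often left out. Theorem \ref{t:norm} is Theorem 2.2 there. Part (i) is the first assertion of Theorem 2.3 there, with $\sup J_n/\inf\tilde J_n$ improved to $\Theta_n$. (The exponent is printed there with $r-\eps$. This is a slip of sign, as the case $p_j=\mathrm{id}$, $r=0$ shows.)

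The second assertion of that theorem has the hypothesis of (ii), but no factor $n^{(d-r)/2}$. In that form it is false, whatever the constant: Proposition \ref{p:counter} shows that for $d=2$, $r=1$ the power of $n$ in (ii) cannot be lowered. When $\tilde p_j=\mathrm{id}$, the factor can be removed (Proposition \ref{p:neutral}).

\section{Proof of Theorem \ref{t:wave}}\label{s:3}
Write $\la k\ra=1+|k|$ and $\hat b(k)=(2\pi)^{-d}\int e^{-i\la k,y\ra}b(y)\,dy$. Besides the $C^s$ norms, we use
$$\norm b_s=\int\la k\ra^s|\hat b(k)|\,dk .$$
Fourier inversion and integration by parts give
\begin{equation}\label{e:compare}
\norm b_{C^s}\leq\norm b_s,\qquad\text{and}\qquad\norm b_s\leq C\norm b_{C^{s+d+1}}\ \text{ if $b$ is supported in $\Omega_1$.}
\end{equation}
If $\psi$ is a real affine function, multiplication by $e^{i\psi}$ translates $|\hat b|$ by $\nabla\psi$. Hence
\begin{equation}\label{e:affine}
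\norm{e^{i\psi}b}_s\leq\la\nabla\psi\ra^s\norm b_s .
\end{equation}

\subsection{One step}
Fix $\xi$. The exact action $T_j$ of $\hat P_j$ on amplitudes, and the transport operator $L_j$, are defined by
\begin{align*}
\hat P_j(e_{\xi_{j-1}}b)(x)&=e^{i\phi_j(x,\xi_{j-1})/h}\,|\det\nabla p_j(\xi_{j-1})|^{1/2}\,T_jb(x),\\
L_jb(x)&=a_0^{(j)}(y,x,\xi_{j-1})\,b(y),\qquad y=\partial_\theta\phi_j(x,\xi_{j-1}).
\end{align*}
Put $T_{l,j}=T_l\cdots T_{j+1}$ and $L_{l,j}=L_l\cdots L_{j+1}$, with $T_{j,j}=L_{j,j}=I$. Since $\chi=1$ on $\Omega$,
$$b_\xi=T_{n,0}\,\chi,\qquad b_\xi^0=L_{n,0}\,\chi .$$

\begin{lem}\label{l:step}
For every $s$, uniformly in $j$ and $\xi\in\R^d$,
$$\norm{T_jb}_s\leq C_s\norm b_s,\qquad\norm{(T_j-L_j)b}_s\leq C_s\,h\,\norm b_{s+2}.$$
\end{lem}

\begin{proof}
By superposition, it suffices to take $b(y)=e^{i\la v,y\ra}$ and to bound the left-hand sides by $C\la v\ra^s$ and $Ch\la v\ra^{s+2}$. Let $\theta=\xi_{j-1}$, drop the index $j$, and denote by $\hat a$ the Fourier transform of $a$ in $y$. Writing the frequency variable in $\hat P_j$ as $\theta+hk$, we find
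\begin{equation}\label{e:T}
Tb=\int e^{i\psi_h}g_h\,dk,\qquad
\psi_h(x)=\frac{\phi(x,\theta+hk)-\phi(x,\theta)}h,\quad
g_h(x)=\frac{\hat a(k-v,x,\theta+hk,h)}{|\det\nabla p(\theta)|^{1/2}} .
\end{equation}
By Fourier inversion, $Lb$ is the same integral with $\psi_0=\la k,\partial_\theta\phi(x,\theta)\ra$ and $g_0=\hat a_0(k-v,x,\theta)$.

The amplitudes are bounded in $C_c^\infty$. So (H3) and \eqref{e:compare} give, for every $N$,
$$\norm{g_h}_s+\norm{g_0}_s\leq C\la k-v\ra^{-N},\qquad\norm{g_h-g_0}_s\leq Ch\la k\ra\la k-v\ra^{-N}.$$
The phases $\psi_h$ and $\psi_0$ are real and affine in $x$. By (H1), their gradients are $O(|k|)$, and the coefficients of $\psi_h-\psi_0$ are $O(h|k|^2)$. In particular $\norm{(\psi_h-\psi_0)g_0}_s\leq Ch|k|^2\la k-v\ra^{-N}$. We apply \eqref{e:affine} to $e^{i\psi_h}g_h$ and to
$$e^{i\psi_h}g_h-e^{i\psi_0}g_0=e^{i\psi_h}(g_h-g_0)+i\int_0^1e^{i(t\psi_h+(1-t)\psi_0)}(\psi_h-\psi_0)g_0\,dt .$$
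Their norms are at most $C\la k\ra^s\la k-v\ra^{-N}$ and $Ch\la k\ra^{s+2}\la k-v\ra^{-N}$ respectively. Take $N=s+d+3$ and integrate in $k$, using $\la k\ra\leq\la v\ra\la k-v\ra$.
\end{proof}

\subsection{Many steps}
Now let $\xi\in U$. For $0\leq j\leq l\leq n$, we have
\begin{equation}\label{e:L}
\norm{L_{l,j}b}_{C^s}\leq C_s\Lambda^s\norm b_{C^s}.
\end{equation}
Indeed, with the recursion of \eqref{e:b0}, $L_{l,j}b(x_l)=b(x_j)\prod_{i=j+1}^l(L_i1)(x_i)$. The functions $L_i1$ have modulus at most $1$ and uniformly bounded derivatives. The map $x_l\mapsto x_i$ is affine, with linear part $G_{l,i}^\intercal$ of norm at most $\Lambda/n$. By Leibniz's rule, a derivative of order $s$ of the product is a sum of at most $(n+1)^s$ terms. In each term at most $s$ factors are differentiated, so the term is bounded by $C_s(\Lambda/n)^s\norm b_{C^s}$. This proves \eqref{e:L}.

We compare the two evolutions by the telescoping identity
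$$T_{n,j}-L_{n,j}=\sum_{l=j+1}^nT_{n,l}\,(T_l-L_l)\,L_{l-1,j}.$$
Fix $s$ and set $q=d+3$. For an integer $t\geq s$, let $X_t$ be the best constant such that
$$\norm{T_{n,j}b}_{C^s}\leq X_t\norm b_t\qquad\text{for all $b\in C_c^\infty(\R^d)$ and $0\leq j\leq n$.}$$
By \eqref{e:compare} and \eqref{e:L}, we have $\norm{L_{l-1,j}b}_{t+2}\leq C\Lambda^{t+q}\norm b_{t+q}$; this is trivial if $l-1=j$. The sum has at most $n\leq\Lambda$ terms, so the second bound of Lemma \ref{l:step} gives
\begin{equation}\label{e:diff}
\norm{(T_{n,j}-L_{n,j})b}_{C^s}\leq C_t\,h\Lambda^{t+q+1}X_t\,\norm b_{t+q}.
\end{equation}
Adding \eqref{e:L}, we obtain
\begin{equation}\label{e:boot}
X_{t+q}\leq C_s\Lambda^s+C_t\,h\Lambda^{t+q+1}X_t .
\end{equation}

The first bound of Lemma \ref{l:step} gives $X_s\leq C^n\leq h^{-M}$, for an integer $M$ depending on $s$ and $\cK$. For small $h$, we have $C_th\Lambda^{t+q+1}\leq h^{1/2}\leq\frac12$ for the finitely many $t\leq t_*:=s+2Mq$. Applying \eqref{e:boot} $2M$ times, we get
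\begin{equation}\label{e:stable}
X_{t_*}\leq2C_s\Lambda^s+h^MX_s\leq C\Lambda^s .
\end{equation}
Take $j=0$ and $b=\chi$. Then \eqref{e:stable} is the first estimate of the theorem, and \eqref{e:diff} with $t=t_*$ is the second. \qed

\section{Proof of Theorems \ref{t:norm} and \ref{t:main}}\label{s:4}
For a continuous family of amplitudes $c=(c_\xi)_{\xi\in U}$, put
$$Q[c]f=(2\pi h)^{-d/2}\int_Ue^{iA_n(\xi)/h}J_n(\xi)^{1/2}\,e_{\xi_n}c_\xi\ \cF_hf(\xi)\,d\xi ,$$
where $\cF_hf(\xi)=(2\pi h)^{-d/2}\int f\,\overline{e_\xi}\,dx$ is the unitary semiclassical Fourier transform. By Fourier inversion and \eqref{e:b}, $\PP f$ is the same integral with $c=b$, taken over all of $\R^d$.

The frequencies outside a fixed neighbourhood of $\Omega_2$ are negligible. For such a $\xi$, consider \eqref{e:T} with $j=1$ and $v=0$. The integrand vanishes unless $\xi+hk\in\Omega_2$, which forces $|k|\geq\la\xi\ra/(Ch)$. Hence $\norm{T_1\chi}_0=\norm{T_11}_0\leq C_N(h/\la\xi\ra)^N$ for every $N$. The other $T_j$ and the factor $J_n^{1/2}$ cost at most $C^n$, which is bounded by a fixed power of $h^{-1}$. So $\norm{\PP e_\xi}_{L^2}=O\big((h/\la\xi\ra)^N\big)$ for every $N$, and by Cauchy--Schwarz
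\begin{equation}\label{e:reduce}
\PP=Q[b]+O_{L^2\to L^2}(h^\infty).
\end{equation}
By (H1), $J_n$ and $\Theta_n$ are at least $C^{-n}$, hence at least a fixed power of $h$. The remainder in \eqref{e:reduce} can therefore be absorbed in both theorems.

\subsection{Theorem \ref{t:norm}}
Theorem \ref{t:wave} gives $\norm{b_\xi}_{L^2}\leq|\Omega_1|^{1/2}(1+O(he^{\eps n}))$. The result follows from the triangle inequality and $\norm{\cF_hf}_{L^1(U)}\leq|U|^{1/2}\norm f_{L^2}$. \qed

\subsection{Theorem \ref{t:main}}
The theorem follows from \eqref{e:reduce}, Theorem \ref{t:wave} and the next lemma.

\begin{lem}\label{l:sum}
Assume \eqref{e:fol}. If the $c_\xi$ are supported in $\Omega_1$ and $\norm{c_\xi}_{C^s}\leq\Lambda^s$ for $0\leq s\leq d$, then
$$\norm{Q[c]}^2_{L^2\to L^2}\leq C\Lambda^{d-r}h^{-r}\,\Theta_n .$$
\end{lem}

\begin{proof}
Write $x=(x',z)\in\R^r\times\R^{d-r}$ and $\xi_n=(\eta_n,\zeta_n)$. Let $\cF_z$ be the ordinary unitary Fourier transform in $z$. Put $B_\xi=\cF_zc_\xi$, and $w(k)=(1+|k|^2/\Lambda^2)^d$ for $k\in\R^{d-r}$. By Plancherel's formula,
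\begin{equation}\label{e:w1}
\iint w(k)\,|B_\xi(x',k)|^2\,dx'\,dk\leq C\sum_{|\gamma|\leq d}\Lambda^{-2|\gamma|}\norm{\partial_z^\gamma c_\xi}_{L^2}^2\leq C .
\end{equation}

Each $\tilde p_j$ is injective. Indeed $\nabla(p_j^{-1})$ is block triangular like $\nabla p_j$, so the last $d-r$ components of $p_j^{-1}$ depend on $\zeta$ alone, and they form a left inverse of $\tilde p_j$. We may therefore change variables from $\zeta$ to $\zeta_n$. As $\eta$ is bounded on $U$, we get for every $k$
\begin{equation}\label{e:w2}
\int_U\frac{J_n(\xi)\,d\xi}{w(k-\zeta_n/h)}\leq C\,\Theta_n\int\frac{\tilde J_n(\zeta)\,d\zeta}{w(k-\zeta_n/h)}\leq C\,\Theta_n\,(h\Lambda)^{d-r}.
\end{equation}

Now $|\cF_z(e_{\xi_n}c_\xi)(x',k)|=|B_\xi(x',k-\zeta_n/h)|$. The Cauchy--Schwarz inequality in $\xi$ and \eqref{e:w2} give
$$|\cF_zQ[c]f(x',k)|^2\leq Ch^{-d}\,\Theta_n(h\Lambda)^{d-r}\int_Uw(k-\zeta_n/h)\,|B_\xi(x',k-\zeta_n/h)|^2\,|\cF_hf(\xi)|^2\,d\xi .$$
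Integrate in $(x',k)$ and use \eqref{e:w1}.
\end{proof}

\section{Examples}\label{s:5}
\subsection{The logarithmic factor is needed}
A product of $n$ amplitudes may oscillate at frequency $n$, even if the $G_{l,j}$ are bounded. In \cite[Proposition 4.2]{A}, the resulting powers of $n$ are absorbed in a factor $e^{\eps Nn}$, and they are overlooked when $\eps$ is set to $0$ in Remark 4.3 there. The following example uses such oscillations to bring many plane waves to the same frequency.

\begin{prop}\label{p:counter}
Let $d=2$ and $r=1$. There is a sequence of operators satisfying (H) and \eqref{e:fol}, with amplitudes independent of $h$ and with linear maps $p_j$ of norm at most $1$, such that
$$\norm{\PP}_{L^2\to L^2}\geq n^{1/2-o(1)}\,h^{-1/2}\,(J_n/\tilde J_n)^{1/2}$$
along a sequence $h\to0$ with $n=\frac5{\log2}|\log h|$.
\end{prop}

Here $J_n$ and $\tilde J_n$ are constant functions, and all the hypotheses of the second assertion of \cite[Theorem 2.3]{A} hold.

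\begin{proof}
Let $\D$ be the closed unit disc, and let $\rho\in C_c^\infty(\R^2;[0,1])$ be equal to $1$ on $\D$. We use four types of operators. All have $\alpha=0$, and $p(\eta,\zeta)$ is respectively
$$\text{I: }\Big(\frac\eta2,\zeta\Big),\qquad\text{II: }\Big(\frac{\eta+\zeta}2,\frac\zeta2\Big),\qquad\text{III: }\Big(\eta,\frac\zeta2\Big),\qquad\text{IV: }(\eta,\zeta).$$
The amplitude is $|\det p|^{1/2}\rho(y)\rho(x)\rho(\theta)$. For type IV it is further multiplied by $e^{-iz\theta_1}$, where $x=(x',z)$ and $\theta=(\theta_1,\theta_2)$. The four matrices have norm at most $1$, so they and their transposes map $\D$ into itself.

We build the sequence in stages, starting from $m=0$. Suppose that its first $m$ terms are chosen, and put
$$\tau=\tfrac12\tilde J_m\geq2^{-m-1},\qquad\nu=(m+1)^2,\qquad N=2^\nu,\qquad h=2^{-N}.$$
Append the following groups of operators, in the order shown. The last column gives the image of an initial frequency $\xi=(\eta,\zeta)\in\D$ at the end of each group.
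$$\begin{array}{c|c|c}
\text{type}&\text{number of operators}&\text{frequency}\\ \hline
\text{I}&N&(O(h),\ 2\tau\zeta)\\
\text{II}&1&(\tau\zeta+O(h),\ \tau\zeta)\\
\text{III}&N-\nu&(\tau\zeta+O(h),\ hN\tau\zeta)\\
\text{IV}&N&(\tau\zeta+O(h),\ hN\tau\zeta)\\
\text{I}&2N+\nu-m-1&(O(h^2),\ hN\tau\zeta)
\end{array}$$
The sequence now has $n=5N$ terms, and the next stage starts from $m=n$.

Let $x,\xi\in\D$. In \eqref{e:b0} all the cutoffs are equal to $1$, and the second coordinate of $x_j$ is equal to $z$ throughout the last two groups. Hence
$$b_\xi^0(x)=e^{-iN\tau\zeta z}+O(Nh),\qquad e_{\xi_n}(x)=e^{iN\tau\zeta z}+O(h).$$
By Theorem \ref{t:wave}, $\PP e_\xi(x)=J_n^{1/2}(1+o(1))$ as $m\to\infty$, uniformly in $x,\xi\in\D$. Apply the product to the function $f$ with $\cF_hf=\mathbf 1_{\D}$, and restrict the result to $\D$. Since $\tilde J_n=hN\tau$, we find
$$\norm{\PP}_{L^2\to L^2}\geq\frac{1+o(1)}{2h}\,J_n^{1/2}=\frac{1+o(1)}2\,(N\tau)^{1/2}\,h^{-1/2}\,(J_n/\tilde J_n)^{1/2}.$$
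Finally, $N\tau\geq N^{1-1/(m+1)}$.
\end{proof}

\subsection{Conserved quantities}
In \cite[Section 5]{A}, the prefactor $h^{-(d-1)/2}$ for hyperbolic manifolds is obtained by taking for $\zeta$ the energy, which is conserved. In such a situation there is no logarithmic loss, even under (NE) alone. To prove this we use the Calder\'on--Vaillancourt theorem \cite{CV}. After the scaling $z\mapsto h^{1/2}z$, it states that
\begin{equation}\label{e:CV}
\norm{\sigma(z,hD_z)}_{L^2\to L^2}\leq C\max_{|\gamma|\leq N}h^{|\gamma|/2}\norm{\partial^\gamma\sigma}_\infty ,
\end{equation}
where $\sigma(z,hD_z)$ is the standard quantization of $\sigma(z,\zeta)$, and $C,N$ depend only on the dimension.

\begin{prop}\label{p:neutral}
In Theorem \ref{t:main}, suppose that $\tilde p_j=\mathrm{id}$ for all $j$. Then
$$\norm{\PP}_{L^2\to L^2}\leq Ch^{-r/2}\sup_UJ_n^{1/2}.$$
\end{prop}

\begin{proof}
Take $\rho\in C_c^\infty(U;[0,1])$ equal to $1$ near $\Omega_2$, and put $\sigma(x,\xi)=\rho(\xi)b_\xi^0(x)$. The proof of \eqref{e:reduce} gives $\PP=Q[\rho b]+O(h^\infty)$. By Theorem \ref{t:wave} and Lemma \ref{l:sum}, the norm of $Q[\rho b]-Q[\sigma]$ is at most $Ch\Lambda^C h^{-r/2}\sup_UJ_n^{1/2}$. It remains to bound $Q[\sigma]$.

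Regard $\xi_j$ and $x_j$ as functions of $(x,\xi)$, with $x$ bounded and $\xi\in U$. Their recursions give
$$\partial^\gamma\xi_j=\nabla p_j(\xi_{j-1})\,\partial^\gamma\xi_{j-1}+R_j\quad(|\gamma|\geq1),\qquad
\partial^\gamma x_{j-1}=\nabla p_j(\xi_{j-1})^\intercal\,\partial^\gamma x_j+R'_j\quad(|\gamma|\geq0).$$
Here $R_j$ and $R'_j$ are polynomials with bounded coefficients and of degree bounded in terms of $\gamma$. The first involves the derivatives of $\xi_{j-1}$ of orders $1,\dots,|\gamma|-1$. The second involves the derivatives of $\xi_{j-1}$ of orders $1,\dots,|\gamma|$ and those of $x_j$ of orders $0,\dots,|\gamma|-1$. Solving either linear recursion gives a sum of at most $n+1$ terms, each multiplied by some $G_{l,j}$ or its transpose; this costs a factor $O(\Lambda)$. By induction on $|\gamma|$, first for the $\xi_j$ and then for the $x_j$, all these derivatives are $O(\Lambda^{C_\gamma})$. By \eqref{e:b0} and Leibniz's rule, so are the derivatives of $\sigma$. Since $|\sigma|\leq1$, \eqref{e:CV} shows that $\sigma(x',z,\eta,hD_z)$ is bounded on $L^2(\R^{d-r})$, uniformly in $x'$, $\eta$, $n$ and $h$.

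As $\zeta_n=\zeta$, we can write
$$Q[\sigma]f(x',\cdot)=(2\pi h)^{-r/2}\int\sigma(x',z,\eta,hD_z)\,u_{x',\eta}\,d\eta ,$$
where the semiclassical Fourier transform of $u_{x',\eta}$ has modulus $(\mathbf 1_UJ_n^{1/2}|\cF_hf|)(\eta,\cdot)$. Both $x'$ and $\eta$ range over bounded sets. The triangle and Cauchy--Schwarz inequalities in $\eta$, followed by integration in $x'$, finish the proof.
\end{proof}

\section{Higher order terms}\label{s:6}
We have not needed the WKB expansion of \cite[Theorem 2.1]{A}, but it follows from Section \ref{s:3}, where $U$ may be a single point. Suppose that (H3) is strengthened to a complete expansion in powers of $h$, uniform in $j$. In \eqref{e:T}, $\partial_h^m\psi_h$ is affine with coefficients $O(|k|^{m+1})$. Taylor's formula at order $M$ in the proof of Lemma \ref{l:step} therefore gives
$$T_j=L_j+\sum_{m=1}^{M}h^mT_j^{(m)},\qquad\norm{T_j^{(m)}b}_s\leq C\norm b_{s+2m},$$
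where only $T_j^{(M)}$ depends on $h$. Define
$$b_0^{(j)}=L_{j,0}\chi,\qquad b_k^{(j)}=\sum_{l=1}^j\sum_{m=1}^kL_{j,l}\,T_l^{(m)}\,b_{k-m}^{(l-1)}\quad(1\leq k<M).$$
By \eqref{e:compare}, \eqref{e:L} and induction on $k$, we have $\norm{b_k^{(j)}}_s\leq C\Lambda^C\leq C_\eps e^{\eps n}$ for $j\leq n$. The sums $u_j=\sum_{k<M}h^kb_k^{(j)}$ satisfy $u_0=\chi$ and $\norm{T_ju_{j-1}-u_j}_t\leq Ch^M\Lambda^C$ for every $t$, because the lower powers of $h$ cancel. By \eqref{e:stable},
$$b_\xi-\sum_{k<M}h^kb_k^{(n)}=\sum_{j=1}^nT_{n,j}(T_ju_{j-1}-u_j)=O(h^{M-\eps})$$
in every $C^s$ norm and for every $\eps>0$. Since $J_n\leq\Lambda^d$, inserting this in \eqref{e:b} gives the expansion of $\PP e_\xi$, with a remainder $O(h^{M-\eps})$ in $L^\infty$ and in $L^2$.

\end{document}
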